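\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title[Ccc forcing over models of PFA]{Generic plays of the $*$-game and\\ ccc forcing over models of PFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\force}{\Vdash}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\lp}{\mathrm{l.p.}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}

\begin{abstract}
We prove that $\PFA$ is consistent with the existence of a ccc poset which adds an $\omega_2$-Suslin tree. Thus $\PFA$ does not make the tree property at $\omega_2$ indestructible under ccc forcing. The model is obtained by applying Yoshinobu's method of $*$-tactics to a tactic which is only required to survive suitably generic plays. We also show that under $\PFA$ some ccc poset adds a Kurepa tree exactly when Chang's Conjecture fails, and that no ccc poset adds a special $\omega_2$-Aronszajn tree.
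\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Among the classical consequences of $\PFA$ are the nonexistence of $\omega_2$-Aronszajn trees and of Kurepa trees (see Baumgartner \cite{B}). Several authors have studied whether such statements can be destroyed by ccc forcing. Unger \cite{U} proved that the tree property at $\omega_2$ in Mitchell's model survives the addition of Cohen reals, and Honzik and Stejskalov\'a \cite{HS} extended this to all ccc posets lying in a certain intermediate model. No ccc poset adds a Kurepa tree if Chang's Conjecture ($\CC$) holds, or after the L\'evy collapse of a Mahlo cardinal (Jensen and Schlechta \cite{JS}). For models of $\PFA$ the following is known.

\begin{thm}[Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS}]\label{thm:hls}
Assume $\PFA$. Then adding any number of Cohen reals adds no $\omega_2$-Aronszajn tree, and no $\sigma$-centered poset adds a weak Kurepa tree.
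\end{thm}

Does Theorem \ref{thm:hls} extend to all ccc posets? This was left open in \cite{HLS}. The proof there uses only the Guessing Model Property, and Lambie-Hanson and Stejskalov\'a \cite{LS} showed that this property is consistent with a Suslin tree which forces itself to be a Kurepa tree (see also Krueger and Stejskalov\'a \cite{KS}). The corresponding problem for $\omega_2$-Aronszajn trees is stated as open in \cite[Question 6.1]{LS}.

Full $\PFA$ excludes the usual sources of counterexamples. There are no Suslin trees, the ccc is productive, and every ccc poset of size $\aleph_1$ is $\sigma$-centered. The standard ccc posets of size $\aleph_2$ which add large trees are built from $\square_{\omega_1}$ or from a morass (see \cite{V}, \cite{T}), and $\PFA$ refutes both. Nevertheless the answer is negative for both kinds of trees. Our main result is the following.

\begin{thm}\label{thm:main}
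Assume $\PFA$. There is a $\sigma$-closed poset which adds no new $\omega_1$-sequences, preserves $\PFA$, and forces that some ccc poset of size $\aleph_2$ adds a coherent $\omega_2$-Suslin tree.
\end{thm}

Here a tree of functions is \emph{coherent} if any two of its members differ at only finitely many points of their common domain. For Kurepa trees we obtain an exact criterion.

\begin{thm}\label{thm:kurepa}
Assume $\PFA$. Then some ccc poset adds a Kurepa tree if and only if $\CC$ fails. In particular there is such a poset in the model of Theorem \ref{thm:main}.
\end{thm}

One part of Theorem \ref{thm:hls} does hold for all ccc posets. It shows that Theorem \ref{thm:main} cannot be proved by adding a weak square sequence.

\begin{thm}\label{thm:special}
Assume $\PFA$. Then no ccc poset adds a special $\omega_2$-Aronszajn tree.
\end{thm}

The idea behind Theorem \ref{thm:main} is due to Yoshinobu \cite{Y}. In his $*$-variation of the Banach-Mazur game, Player I plays countable sets of conditions, and a $*$-tactic for Player II sees only the set played so far. Its answer to the set $N\cap G$, for a countable model $N$ and a generic filter $G$, can therefore be put into $G$ before one knows in which order Player I will produce this set. This makes it possible to add a full play \emph{after} an arbitrary proper forcing.

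We use this idea to add a system of clubs and countable sets on $\omega_2$, along which one can walk in the sense of Todorcevic \cite{T}. We require each club of the system to be almost disjoint from certain sets computed from the earlier walks. We have no winning tactic for this requirement, so the preservation theorem of \cite{Y} does not apply. Instead we reserve a stationary set of countable models on which all walks are trivial, and use it to show that a suitable club can be added by proper forcing before the play is added. Related preservation arguments are found in Beaudoin \cite{Be}, K\"onig and Yoshinobu \cite{KY1} and Cox \cite{C}.

In \S\ref{sec:plays} we isolate the part of Yoshinobu's argument that we need. In \S\ref{sec:sparse} we introduce sparse systems and study their walks, and in \S\ref{sec:pres} we add such a system while preserving $\PFA$. The proofs of Theorems \ref{thm:main}, \ref{thm:kurepa} and \ref{thm:special} are completed in \S\ref{sec:suslin}, \S\ref{sec:kurepa} and \S\ref{sec:special} respectively.

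We write $S^2_i=\{\alpha<\omega_2\mid\mathrm{cf}\,\alpha=\omega_i\}$, and $\lp(A)$ for the set of $\alpha>0$ with $\sup(A\cap\alpha)=\alpha$. The phrase ``for all large $v\in z$'' means ``for all $v\in z$ above some ordinal less than $\sup z$''. The letter $\theta$ always denotes a sufficiently large regular cardinal. An \emph{$(N,\PP)$-generic sequence} is a descending $\omega$-sequence in $N\cap\PP$ which meets every dense open subset of $\PP$ in $N$.

Two lemmata on proper forcing will be needed later. The first is a well-known reformulation of $\PFA$ (see the proof of \cite[Theorem 2.53]{W}).

\begin{lma}\label{lma:woodin}
Assume $\PFA$. Let $\mathbb{S}$ be proper, $s\in\mathbb{S}$ and $x\in H_\theta$. Then there are $M\prec H_\theta$ of size $\aleph_1$ with $\omega_1\cup\{\mathbb{S},s,x\}\subseteq M$, and a filter on $\mathbb{S}\cap M$ which contains $s$ and meets every dense subset of $\mathbb{S}$ belonging to $M$.
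\end{lma}

The second concerns a version of Baumgartner's poset \cite{B} for adding a club with finite conditions.

\begin{dfn}
A family $\mathcal{B}$ of countable subsets of $\omega_1$ is \emph{avoidable} if every uncountable family $F$ of pairwise disjoint finite subsets of $\omega_1$ has a countable subfamily $F_0$ such that each finite union of members of $\mathcal{B}$ is disjoint from some member of $F_0$.
\end{dfn}

\begin{lma}\label{lma:club}
If $\mathcal{B}$ is avoidable, then a proper poset $\mathbb{K}(\mathcal{B})$ adds a club subset of $\omega_1$ having finite intersection with every member of $\mathcal{B}$. If moreover $\PFA$ holds and $|\mathcal{B}|\leq\aleph_1$, then such a club exists.
\end{lma}

\begin{proof}
A condition is a triple $(a,J,B)$, where $a\subseteq\omega_1$ is finite, $J$ is a finite set of intervals $(\xi,\eta]\subseteq\omega_1$ disjoint from $a$, and $B$ is a finite union of members of $\mathcal{B}$. Let $(a',J',B')\leq(a,J,B)$ if $a'\supseteq a$, $J'\supseteq J$, $B'\supseteq B$ and $(a'\setminus a)\cap B=\emptyset$. Let $K$ be the union of the first coordinates of the generic filter. By density, $K$ is unbounded and meets each member of $\mathcal{B}$ in a finite set. For each limit $\eta<\omega_1$ the conditions with $\eta\in a\cup\bigcup J$ are dense, so $K$ is closed. Only $|\mathcal{B}|+\aleph_1$ dense sets are involved here, so it remains to prove properness.

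Let $N\prec H_\theta$ be countable with $\mathcal{B}\in N$, and let $\nu=N\cap\omega_1$. Any condition in $N$ can be extended by adding $\nu$ to its first coordinate. So it suffices to show that if $D\in N$ is dense and $(a,J,B)\in D$ satisfies $\nu\in a$, then $(a,J,B)$ is compatible with a member of $D\cap N$.

Let $X$ be the set of nonempty finite $b$ such that $((a\cap\nu)\cup b,J',B')\in D$ for some $J'\supseteq J\cap N$ and some $B'$. Then $X\in N$ and $a\setminus\nu\in X$. Hence $X$ has members above any countable ordinal, and it includes an uncountable disjoint family $F\in N$. Applying avoidability in $N$, we find $b\in F\cap N$ disjoint from $B$. Choose witnesses $J',B'\in N$ for $b\in X$. The intervals in $J\setminus N$ lie above $\nu$, whereas $b\cup B'\cup\bigcup J'\subseteq\nu$. Therefore $(a\cup b,J\cup J',B\cup B')$ extends both $(a,J,B)$ and $((a\cap\nu)\cup b,J',B')$.
\end{proof}

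\section{Generic plays against a $*$-tactic}\label{sec:plays}

In the game $G^*(\PP)$ of \cite{Y}, Player I builds a continuous increasing sequence $\seq{A_\xi\mid\xi<\omega_1}$ of countable subsets of $\PP$. Player II answers each $A_\xi$ with a common extension, which the infimum of $A_{\xi+1}$ must in turn extend. She wins if she can always move and $\bigcup_\xi A_\xi$ has a common extension. It is proved in \cite{Y} that $\PP$ preserves $\PFA$ whenever she can win by looking only at $\xi$ and $A_\xi$. We need the following part of that proof, which does not depend on her winning.

\begin{dfn}
Let $\PP$ be $\sigma$-closed. By a \emph{$*$-tactic} we mean a function $\tau$ assigning a common extension $\tau(A)$ to each nonempty countable directed $A\subseteq\PP$. If $G$ is $\PP$-generic over $V$, let
$$
\mathcal{E}=\{A\in\mathrm{dom}\,\tau\mid\tau(A)\in G\}.
$$
In any extension of $V[G]$, let $\RR$ consist of the empty sequence and all continuous $\subseteq$-nondecreasing sequences $\seq{A_\xi\mid\xi\leq\eta}$, $\eta<\omega_1$, of members of $\mathcal{E}$. Order $\RR$ by end-extension.
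\end{dfn}

\begin{lma}[after {\cite[\S3]{Y}}]\label{lma:play}
Let $\PP$ be $\sigma$-closed, $\tau$ a $*$-tactic and $\dot\QQ$ a $\PP$-name for a proper poset. Then $\PP*\dot\QQ*\dot\RR$ is proper, and it adds a continuous nondecreasing sequence $\seq{A_\xi\mid\xi<\omega_1}$ in $\mathcal{E}$ whose union is $G$.
\end{lma}

\begin{proof}
Let $N\prec H_\theta$ be countable, containing these objects and a condition $(p,\dot q,\dot R)$. Take an $(N,\PP)$-generic sequence starting with $p$, and let $A$ be the filter it generates in $N\cap\PP$. Then $\tau(A)\leq p$ is $(N,\PP)$-generic and forces $N\cap G=A\in\mathcal{E}$.

As $p$ and $N$ are arbitrary, every countable subset of $G$ lying in $V$ is included in a member of $\mathcal{E}$. So any condition of $\RR$ can be extended to cover a given member of $G$. By repeating its last term it can also be extended to any larger countable successor length. This gives the second assertion.

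For properness, let $G$ be generic with $\tau(A)\in G$. Choose an $(N[G],\QQ)$-generic $q'\leq\dot q_G$, let $H\ni q'$ be $\QQ$-generic over $V[G]$, and put $N^*=N[G][H]$. Then $N^*\cap V=N$. The union of an $(N^*,\RR)$-generic sequence starting with $\dot R_{G*H}$ has the form $\seq{A_\xi\mid\xi<N\cap\omega_1}$. Each $A_\xi$ is a countable member of $N^*$, so it is included in $N^*\cap G=A$. By the preceding paragraph, each member of $A$ belongs to some $A_\xi$. Since $A\in\mathcal{E}$, appending $A$ yields a condition of $\RR$, and this condition is $(N^*,\RR)$-generic.
\end{proof}

\section{Sparse systems}\label{sec:sparse}

\begin{dfn}\label{dfn:system}
A \emph{system} of length $\lambda\leq\omega_2$ consists of a sequence $\seq{C_\alpha,z_\alpha\mid\alpha<\lambda}$ and a set $S\subseteq\lambda\cap S^2_0$ such that the following hold for every $\alpha<\lambda$.
\begin{enumerate}[(a)]
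\item $C_\alpha\subseteq z_\alpha\subseteq\alpha$. If $\alpha=\beta+1$ then $C_\alpha=\{\beta\}$. If $\alpha$ is a limit ordinal then $C_\alpha$ is club in $\alpha$ and has order type $\mathrm{cf}\,\alpha$.
\item If $\alpha\notin S^2_1$, then $z_\alpha$ is countable, and $z_\beta\subseteq z_\alpha$ for all $\beta\in z_\alpha\setminus S^2_1$.
\item If $\alpha\in S^2_1$, then $z_\alpha=C_\alpha$, $C_\alpha\cap S=\emptyset$, and $\{z_\beta\mid\beta\in\alpha\cap S^2_0\}$ includes a club subset of $[\alpha]^\omega$.
\end{enumerate}
For $v<\beta<\lambda$ define, by recursion on $\beta$,
$$
g(v,\beta)=
\begin{cases}
\beta&\text{if $v\in z_\beta$,}\\
g(v,\min(C_\beta\setminus v))&\text{otherwise,}
\end{cases}
$$
and let $B_\beta=\{v<\beta\mid g(v,\beta)\in S^2_1\}$. The system is \emph{sparse} if
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $C_\delta\cap B_\beta$ is finite whenever $\beta<\delta\in\lambda\cap S^2_1$.
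\end{enumerate}
\end{dfn}

In the second case of the definition of $g$ we have $v\notin C_\beta$, so that $v<\min(C_\beta\setminus v)<\beta$. Thus $g(v,\beta)$ is the first $\gamma$ on the walk from $\beta$ down to $v$ such that $v\in z_\gamma$. In particular $B_\beta\cap S=\emptyset$. Note that $g(\cdot,\beta)$ and $B_\beta$ depend only on the system up to and including $\beta$. Since $C_\gamma\subseteq B_\gamma$ for $\gamma\in S^2_1$, in a sparse system the clubs $C_\delta$ ($\delta\in S^2_1$) have pairwise finite intersections.

The last requirement in (c) is the full version, studied in \cite{KY2}, of the setwise climbability property of \cite{Y}.

For the rest of this section fix a sparse system. All ordinals under discussion lie below its length.

\begin{lma}\label{lma:coherent}
For $\alpha<\beta$ the set $\{v<\alpha\mid g(v,\alpha)\neq g(v,\beta)\}$ is countable.
\end{lma}

\begin{proof}
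We argue by induction on $\beta$. The set $z_\beta\cap\alpha$ is countable. For any other $v<\alpha$ we have $g(v,\beta)=g(v,\gamma)$ for some $\gamma$ in the countable set $(C_\beta\cap\alpha)\cup\{\min(C_\beta\setminus\alpha)\}$. Now apply the induction hypothesis to $\alpha$ and each such $\gamma$.
\end{proof}

\begin{lma}\label{lma:tail}
Suppose $\alpha\in S^2_0$, $\alpha\leq\beta$ and $\alpha\notin B_\beta$. Then there is a finite set $W$ disjoint from $S^2_1$ such that $g(v,\beta)\in W$ for all large $v\in z_\alpha$. In particular $B_\beta\cap z_\alpha$ is bounded in $\alpha$.
\end{lma}

\begin{proof}
We argue by induction on $\beta$. If $\alpha=\beta$ or $\alpha\in z_\beta$, then $\beta\notin S^2_1$ by the assumptions. So $z_\alpha\subseteq z_\beta$ by (b), and $W=\{\beta\}$ works.

Otherwise $C_\beta\cap\alpha$ is bounded in $\alpha$, and $\beta'=\min(C_\beta\setminus\alpha)$ satisfies $\alpha<\beta'<\beta$ and $\alpha\notin B_{\beta'}$. For $\sup(C_\beta\cap\alpha)<v<\alpha$ we have $v\notin C_\beta$, and hence
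\begin{equation}\label{eq:step}
g(v,\beta)=g(v,\beta')\quad\text{or}\quad g(v,\beta)=\beta\notin S^2_1.
\end{equation}
So the conclusion follows from the one for $\beta'$.
\end{proof}

\begin{dfn}\label{dfn:E}
For $\delta\in S^2_1$ and any $\beta$, let $E(\delta,\beta)$ be the set of those $\alpha\in\lp(C_\delta)\cap\delta$ for which the following \emph{fails}: there is a finite set $W$ disjoint from $S^2_1$ such that for all large $v\in z_\alpha$, if $v<\beta$, then
\begin{enumerate}[(i)]
\item $g(v,\beta)\in W$, or
\item $\beta\geq\delta$ and $g(v,\beta)=g(v,\delta)$.
\end{enumerate}
\end{dfn}

\begin{lma}\label{lma:E}
$E(\delta,\beta)$ is finite if $\beta\leq\delta$, and in all cases it has only finitely many limit points.
\end{lma}

\begin{proof}
If $\beta<\delta$, then $E(\delta,\beta)\subseteq C_\delta\cap B_\beta$ by Lemma \ref{lma:tail}, and this set is finite by (d). Clearly $E(\delta,\delta)=\emptyset$.

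For $\beta>\delta$ we use induction. The set $C_\beta\cap C_\delta$ is finite, by sparseness if $\beta\in S^2_1$ and by (a) otherwise. For $\alpha\in E(\delta,\beta)\setminus C_\beta$ put $\beta_\alpha=\min(C_\beta\setminus\alpha)$. Then (\ref{eq:step}) holds with $\beta'=\beta_\alpha$ for all large $v<\alpha$, and so $\alpha\in E(\delta,\beta_\alpha)$. Therefore
$$
E(\delta,\beta)\subseteq(C_\beta\cap C_\delta)\cup E(\delta,\min(C_\beta\setminus\delta))\cup E',
$$
where $E'=\{\alpha\in E(\delta,\beta)\setminus C_\beta\mid\beta_\alpha<\delta\}$. By the first paragraph, the map $\alpha\mapsto\beta_\alpha$ is finite-to-one on $E'$. So any limit point of $E'$ below $\delta$ is a limit point of $C_\beta$, and thus lies in the finite set $C_\beta\cap C_\delta$.
\end{proof}

Now suppose that the length of the system is $\omega_2$. Let $N\prec H_\theta$ contain the system, with $N\cap\omega_1$ countable, and let $\delta\in N\cap S^2_1$. By (c), $N$ contains a continuous increasing $\omega_1$-sequence of sets $z_\beta$ ($\beta\in S^2_0$) with union $\delta$, and $N\cap\delta$ is its $(N\cap\omega_1)$-th term. Hence
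\begin{equation}\label{eq:trace}
N\cap\delta=z_\alpha\ \text{ and }\ \alpha\in\lp(C_\delta)\cap\delta,\quad\text{where $\alpha=\sup(N\cap\delta)$.}
\end{equation}
For a finite $a\subseteq\omega_2$ and $v<\omega_2$ we write
$$
\Gamma(v,a)=\{g(v,\beta)\mid\beta\in a\land v<\beta\}.
$$
The next lemma is all that \S\ref{sec:suslin} will use about the system.

\begin{lma}\label{lma:key}
Let $\seq{a_i\mid i<\omega_1}$ be a $\Delta$-system of finite subsets of $\omega_2$ with root $r$. Suppose that $a_i\setminus r=\{v^k_i\mid k<n\}$, and that for each $k<n$ the sequence $\seq{v^k_i\mid i<\omega_1}$ is strictly increasing with supremum $\delta_k$. Then there are $i<j$ such that
\begin{enumerate}[(1)]
\item $|\Gamma(v,a_i)\cap\Gamma(v,a_j)|\leq1$ for every $v\in(a_i\cup a_j)\setminus r$, and
\item $\Gamma(v^k_i,a_i)\cap\Gamma(v^k_i,a_j)=\emptyset$ for every $k<n$ with $a_j\subseteq\delta_k$.
\end{enumerate}
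\end{lma}

\begin{proof}
Let $\seq{N_\xi\mid\xi\leq\omega^2}$ be a continuous $\in$-chain of countable elementary submodels of $H_\theta$ containing the system and the given sequences. Put $j=N_{\omega^2}\cap\omega_1$. Then $a_j\setminus r$ is disjoint from $N_{\omega^2}$.

For each $k$, the ordinals $\alpha^k_\xi=\sup(N_\xi\cap\delta_k)$ form a continuous strictly increasing sequence. So by Lemma \ref{lma:E} the set
$$
\{\xi<\omega^2\mid\exists k<n\ \exists\beta\in a_j\ [\alpha^k_\xi\in E(\delta_k,\beta)]\}
$$
has only finitely many limit points. Fix $\xi<\omega^2$ outside it, and let $N=N_\xi$.

Consider $k<n$ and $\beta\in a_j$. Let $\alpha=\alpha^k_\xi$, so that $z_\alpha=N\cap\delta_k$ by (\ref{eq:trace}), and let $W$ witness $\alpha\notin E(\delta_k,\beta)$. For $\gamma\in W\cap N$, the set $z_\gamma\cap\delta_k$ is a countable member of $N$, and so it is bounded in $\alpha$. Since $g(v,\beta)=\gamma$ implies $v\in z_\gamma$, for all large $v\in z_\alpha$ alternative (i) of Definition \ref{dfn:E} implies $g(v,\beta)\notin N$.

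The ordinals $v^k_i$ ($i\in N\cap\omega_1$) are cofinal in $z_\alpha$, and there are only finitely many pairs $(k,\beta)$. So we can fix $i\in N\cap\omega_1$ such that for all $k<n$ and all $\beta\in a_j$ above $v^k_i$,
$$
g(v^k_i,\beta)\in N\ \Longrightarrow\ \beta\geq\delta_k\ \land\ g(v^k_i,\beta)=g(v^k_i,\delta_k).
$$
As $\Gamma(v^k_i,a_i)\subseteq N$, this proves (2), and also (1) for $v\in a_i\setminus r$.

Finally let $v\in a_j\setminus r$. For any two members of $a_i$, the countable set in Lemma \ref{lma:coherent} is included in $N$, so it omits $v$. Hence $|\Gamma(v,a_i)|\leq1$.
\end{proof}

\section{Preservation of $\PFA$}\label{sec:pres}

Our aim here is to put a sparse system into a model of $\PFA$.

\begin{thm}\label{thm:pres}
Assume $\PFA$. There is a $\sigma$-closed poset $\PP$ which adds no new $\omega_1$-sequences, preserves $\PFA$ and adds a sparse system of length $\omega_2$.
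\end{thm}

\begin{dfn}
$\PP$ is the set of sparse systems $p$ whose length is a successor ordinal $\gamma^p+1<\omega_2$, ordered by end-extension.
\end{dfn}

Suppose a sparse system has length $\alpha\in\omega_2\setminus S^2_1$, and $x$ is a countable cofinal subset of $\alpha$. We can extend the system to a condition of length $\alpha+1$ by choosing $C_\alpha\subseteq x$ as in (a) and setting
\begin{equation}\label{eq:top}
z_\alpha=x\cup\bigcup\{z_\beta\mid\beta\in x\setminus S^2_1\}.
\end{equation}
If $\alpha\in S^2_0$, we are free to put $\alpha$ into $S$ or not. Hence $\PP$ is $\sigma$-closed, and every condition has two incompatible extensions. We do not yet know that conditions can be extended to arbitrary lengths. This will follow at the end of the proof.

Define a $*$-tactic $\tau$ as follows. A directed set $A\subseteq\PP$ is a chain. If $A$ has a strongest member, let $\tau(A)$ be that member. Otherwise let $\tau(A)$ extend the union of $A$ as in (\ref{eq:top}), with $x=\{\gamma^p\mid p\in A\}$ and with $\alpha=\sup x$ kept \emph{out} of $S$.

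\begin{proof}[Proof of Theorem \ref{thm:pres}]
If $G$ is $\PP$-generic, its union is a system of some limit length $\lambda\leq\omega_2^V$. We use $C_\alpha$, $z_\alpha$, $S$ and $B_\beta$ for this system. Throughout the proof, $S^2_0$ and $S^2_1$ are those of $V$.

\head{Claim 1} In $V[G]$, $\lambda$ has uncountable cofinality and $\{z_\alpha\mid\alpha\in S\}$ is stationary in $[\lambda]^\omega$.

\begin{proof}[Proof of Claim 1]
Let $N\prec H_\theta$ be countable, containing $\PP$ and a given condition $p$. Let $A$ be the filter on $N\cap\PP$ generated by an $(N,\PP)$-generic sequence starting with $p$. It has no strongest member. Let $p'$ be the same as $\tau(A)$, except that its top ordinal $\alpha$ is put \emph{into} $S$.

Suppose $p'\in G$. Then $N[G]\cap V=N$ and $N\cap G=A$. For $\beta\in N\cap\lambda$, the member of $G$ of length $\beta+1$ lies in $N[G]$, and so in $A$. Thus $\{\gamma^q\mid q\in A\}=N\cap\lambda$, and (\ref{eq:top}) gives $z_\alpha=N\cap\lambda=N[G]\cap\lambda$. Consequently each countable subset of $\lambda$ in $N[G]$ is bounded by $\alpha<\lambda$, and each club subset of $[\lambda]^\omega$ in $N[G]$ contains $z_\alpha$. Since $N$ may contain any given name, the claim follows.
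\end{proof}

Let $\dot\QQ$ be a $\PP$-name for a proper poset, and let $V'$ be an extension of $V[G]$ by $\QQ*\mathrm{Col}(\omega_1,\lambda)$. By properness, Claim 1 remains true in $V'$. In $V'$ fix a club $D_0\subseteq\lambda$ of order type $\omega_1$, and identify it with $\omega_1$ when applying Lemma \ref{lma:club}. Each $B_\beta$ is bounded in $\lambda$, so $B_\beta\cap D_0$ is countable.

\head{Claim 2} In $V'$, the family $\mathcal{B}=\{B_\beta\cap D_0\mid\beta<\lambda\}$ is avoidable.

\begin{proof}[Proof of Claim 2]
Let $F$ be an uncountable family of pairwise disjoint finite subsets of $D_0$. Choose a countable $N\prec H_\theta^{V'}$ containing $F$ and $D_0$ such that $N\cap\lambda=z_\alpha$ for some $\alpha\in S$. We show that $F_0=F\cap N$ works.

For every $\beta<\lambda$, the set $B_\beta\cap z_\alpha$ is bounded in $\alpha$. This is trivial for $\beta<\alpha$. For $\beta\geq\alpha$ it follows from $B_\beta\cap S=\emptyset$ and Lemma \ref{lma:tail}, applied in $V$ to a member of $G$. On the other hand, for $\mu\in N\cap\lambda$ only countably many members of $F$ meet $\mu$. So by elementarity some member of $F_0$ is included in $z_\alpha\setminus\mu$.
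\end{proof}

By Lemmata \ref{lma:club} and \ref{lma:play}, the iteration
$$
\mathbb{S}=\PP*\bigl(\dot\QQ*\mathrm{Col}(\omega_1,\dot\lambda)*\mathbb{K}(\dot{\mathcal{B}})\bigr)*\dot\RR
$$
is proper. Now work in $V$. Let $p\in\PP$, let $O_\xi$ ($\xi<\omega_1$) be dense open subsets of $\PP$, and let $\dot U_\xi$ ($\xi<\omega_1$) be $\PP$-names for dense subsets of $\dot\QQ$. By Lemma \ref{lma:woodin} take a model $M$ containing all these objects and an $M$-generic filter $I$ on $\mathbb{S}\cap M$, such that the set $G_0$ of first coordinates of $I$ contains $p$.

The transitive collapse $\pi:M\to\bar M$ fixes each member of $M\cap H_{\omega_2}$. In particular it fixes $\omega_1$, the conditions in $\PP\cap M$ and the sets $B_\beta$ computed from them. Moreover $\pi(\tau)=\tau\restrict M$. The filter $\pi''I$ is generic over $\bar M$. Reading off what $\pi(\mathbb{S})$ forces, we obtain the following in $V$.
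\begin{enumerate}[(i)]
\item The union of $G_0$ is a sparse system of some length $\delta\in S^2_1$, and $\{\gamma^q\mid q\in G_0\}=\delta$.
\item There is a club $D\subseteq\delta$ of order type $\omega_1$ such that $D\cap B_\beta$ is finite for every $\beta<\delta$.
\item There is a continuous nondecreasing sequence $\seq{A_\xi\mid\xi<\omega_1}$ of countable sets with union $G_0$, such that $\tau(A_\xi)\in G_0$ for all $\xi$.
\end{enumerate}

Let $x_\xi=\{\gamma^q\mid q\in A_\xi\}$. These sets form a continuous chain with union $\delta$. So there is a club $K\subseteq\omega_1$ such that for $\xi\in K$, the set $x_\xi$ has no largest element and includes $z_\beta$ for all $\beta\in x_\xi\setminus S^2_1$. For $\xi\in K$, (iii) and the definition of $\tau$ give
$$
z_{\sup x_\xi}=x_\xi\quad\text{and}\quad\sup x_\xi\notin S.
$$
Therefore, setting
$$
C_\delta=z_\delta=D\cap\{\sup x_\xi\mid\xi\in K\},
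$$
we satisfy (a), (c) and (d) at $\delta$. This gives a condition $p^*$ extending every member of $G_0$.

We have $p^*\leq p$ and $p^*\in\bigcap_\xi O_\xi$. Moreover $p^*$ forces that the $\dot\QQ$-coordinates of the members of $I$ form a directed set meeting every $\dot U_\xi$. As $p$ was arbitrary, $\PP$ adds no new $\omega_1$-sequences and forces $\PFA$.

Finally, $G\notin V$ and $G$ is a chain of length $\lambda$, so $\lambda=\omega_2$. Since $\PP$ changes neither $\omega_2$ nor $H_{\omega_2}$, the union of $G$ is a sparse system of length $\omega_2$ in $V[G]$.
\end{proof}

\section{Trees added by ccc forcing (1): Suslin trees}\label{sec:suslin}

Theorem \ref{thm:main} follows from Theorem \ref{thm:pres} and the next result, which does not use any forcing axiom.

\begin{thm}\label{thm:suslin}
If there is a sparse system of length $\omega_2$, then a ccc poset of size $\aleph_2$ adds a coherent $\omega_2$-Suslin tree.
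\end{thm}

We color the values of $g$ generically, as in Todorcevic's construction of a Suslin tree from a Cohen real (see \cite{T}). In addition, a condition promises that the functions it mentions will have no further disagreements.

\begin{dfn}
A condition of $\QQ$ is a pair $q=(a,c)$, where $a\subseteq\omega_2$ is finite and
$$
c:\{(v,\gamma)\mid v\in a\land\gamma\in\Gamma(v,a)\}\to2.
$$
Let $(a',c')\leq(a,c)$ if $a'\supseteq a$, $c'\supseteq c$, and $c'$ is constant on $\{v\}\times\Gamma(v,a)$ for every $v\in a'\setminus a$.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:suslin}]
The ordering is transitive. Any ordinal can be added to $a$, by giving $c$ the value $0$ at all new points. So if $c^*$ is the union of the second coordinates of a generic filter, then
$$
h_\alpha(v)=c^*(v,g(v,\alpha))
$$
defines $h_\alpha:\alpha\to2$ for every $\alpha<\omega_2$. For $\alpha<\beta$ in $a$, the condition $(a,c)$ forces that $h_\alpha$ and $h_\beta$ agree on $\alpha\setminus a$.

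\head{Claim 1} $\QQ$ is ccc.

\begin{proof}[Proof of Claim 1]
Let $q_i=(a_i,c_i)$ ($i<\omega_1$) be given. Passing to a subsequence, we may assume that the $a_i$ are as in Lemma \ref{lma:key}, and that the finite functions $c_i$ are pairwise compatible. Take $i<j$ from that lemma, and let $a=a_i\cup a_j$. We extend $c_i\cup c_j$ to a function $c$ such that $(a,c)\leq q_i,q_j$, treating each $v\in a$ separately.

For $v\in r$, the function $c_i\cup c_j$ is already defined on $\{v\}\times\Gamma(v,a)$. For $v\in a_i\setminus r$, it is defined exactly on the part $\{v\}\times\Gamma(v,a_i)$. By Lemma \ref{lma:key}(1) this part contains at most one point of $\{v\}\times\Gamma(v,a_j)$, so we can make $c$ constant on the latter set. The case $v\in a_j\setminus r$ is symmetric.
\end{proof}

In the extension, let $T$ be the set of all $t:\alpha\to2$, $\alpha<\omega_2$, which differ from $h_\alpha$ at only finitely many points. It is closed under restriction. So it is a coherent tree of height $\omega_2$ whose levels have size at most $\aleph_1$.

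\head{Claim 2} $T$ has no antichain of size $\aleph_2$.

\begin{proof}[Proof of Claim 2]
Suppose $q$ forces that $\dot X$ is such an antichain. For each $i<\omega_2$ choose $q_i=(a_i,c_i)\leq q$, an ordinal $\alpha_i\in a_i\setminus i$ and a set $s_i\subseteq a_i\cap\alpha_i$ such that $q_i\force\dot t_i\in\dot X$. Here $\dot t_i$ names the function on $\alpha_i$ which differs from $h_{\alpha_i}$ exactly on $s_i$. Note that $q_i$ decides $\dot t_i$ on $a_i\cap\alpha_i$.

By the $\Delta$-system lemma we can select $\aleph_1$ of these conditions, and reindex them by $\omega_1$, so that the following hold:
\begin{itemize}
\item The $a_i$ have the same size and form a $\Delta$-system with root $r$, and $\alpha_i\notin r$.
\item For $i<j$, $r$ lies below $a_i\setminus r$, which lies below $a_j\setminus r$.
\item The $c_i$ are pairwise compatible, and the value of $\dot t_i\restrict r$ decided by $q_i$ does not depend on $i$.
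\end{itemize}
Apply Lemma \ref{lma:key} to get $i<j$. Here every $\delta_k$ equals $\sup\bigcup_l a_l$, so clause (2) applies to every $v\in a_i\setminus r$. Hence, when forming the common extension $(a,c)$ as in Claim 1, we may choose the constant value on $\{v\}\times\Gamma(v,a_j)$ freely. For $v\in(a_i\setminus r)\cap\alpha_i$ choose it to be the value of $\dot t_i(v)$ decided by $q_i$.

Then $(a,c)$ forces $\dot t_i(v)=\dot t_j(v)$ for every $v<\alpha_i$. For $v\in r$ this was arranged by thinning out. For $v\in a_i\setminus r$ it holds by our choice, since $v\notin s_j$. Any other $v<\alpha_i$ lies outside $a$, so $v\notin s_i\cup s_j$ and $h_{\alpha_i}(v)=h_{\alpha_j}(v)$ is forced. Thus $(a,c)$ forces $\dot t_i\subsetneq\dot t_j$, a contradiction.
\end{proof}

Every node of $T$ has two immediate successors, so a cofinal branch would yield an antichain of size $\aleph_2$. Therefore $T$ is an $\omega_2$-Suslin tree.
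\end{proof}

\section{Trees added by ccc forcing (2): Kurepa trees}\label{sec:kurepa}

We turn to Theorem \ref{thm:kurepa}. One direction is classical, since $\CC$ is preserved by ccc forcing and refutes the existence of Kurepa trees. The last sentence of the theorem comes from the next lemma, which also follows from results in \cite{KY2} and \cite{Y0}.

\begin{lma}
If there is a system of length $\omega_2$, then $\CC$ fails.
\end{lma}

\begin{proof}
Otherwise some $N\prec H_\theta$ contains the system and satisfies $\eta=N\cap\omega_1<\omega_1$ and $|N\cap\omega_2|=\aleph_1$. Then $N\cap\omega_2$ has order type $\omega_1$. Let $\delta$ be its supremum, and let $\alpha<\delta$ be one of its limit points. If $\alpha\in N$, then $z_\alpha\subseteq N$. If not, then $\gamma=\min((N\cap\omega_2)\setminus\alpha)\in S^2_1$, and $z_\alpha=N\cap\gamma$ by (\ref{eq:trace}). So $\eta\notin z_\alpha$ for club many $\alpha<\delta$, contradicting (c) at $\delta$.
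\end{proof}

For the rest of this section assume $\PFA+\neg\CC$. We first recall a form of Todorcevic's construction of an unbounded function (see \cite[Chapter 9]{T}).

\begin{lma}\label{lma:rho}
There is $\rho:[\omega_2]^2\to\omega_1$ such that, for every $\nu<\omega_1$, the sets $P_\nu(\beta)=\{\alpha<\beta\mid\rho(\alpha,\beta)\leq\nu\}$ are countable and satisfy the following.
\begin{enumerate}[(1)]
\item Every uncountable $A\subseteq\omega_2$ has a finite subset included in no $P_\nu(\beta)$. In particular $\rho(\alpha,\beta)>\nu$ for some $\alpha<\beta$ in $A$.
\item If $b_i$ ($i<\omega_1$) are pairwise disjoint finite subsets of $\omega_2$, then for some $\zeta<\omega_1$ no finite union of sets $P_\nu(\beta)$ meets all $b_i$ with $i<\zeta$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $\CC$ fails, there are countably many finitary functions on $\omega_2$ such that the closure $H(A)$ of any uncountable set $A$ under them has uncountable intersection with $\omega_1$. We may assume that they include a function $\varphi$ such that $\varphi(\cdot,\beta)$ maps $\omega_1$ onto $\beta$ whenever $0<\beta<\omega_2$. For $\alpha<\beta$ take the least $\xi$ with $\varphi(\xi,\beta)=\alpha$, and let
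$$
\rho(\alpha,\beta)=\sup\bigl(H((\xi+1)\cup\{\beta\})\cap\omega_1\bigr).
$$
As $\rho(\alpha,\beta)\geq\xi$, each $P_\nu(\beta)$ is countable. If $s\subseteq P_\nu(\beta)$ is finite and nonempty, then $H(s)\cap\omega_1\subseteq\nu+1$, as one sees from the member of $s$ with the largest $\xi$. This proves the first sentence of (1). For the second, apply the first to a subset of $A$ of order type $\omega_1$.

If (2) fails, choose for each $\zeta<\omega_1$ a finite set $c_\zeta$ such that $\bigcup_{\beta\in c_\zeta}P_\nu(\beta)$ meets $b_i$ for all $i<\zeta$. Let $\mathcal{U}$ be a uniform ultrafilter on $\omega_1$ containing a set on which $|c_\zeta|$ is constant. Write $c_\zeta(l)$ for the $l$-th element of $c_\zeta$. For each $i$ there are $\alpha_i\in b_i$ and $l_i$ such that $\alpha_i\in P_\nu(c_\zeta(l_i))$ for $\mathcal{U}$-almost all $\zeta$. Uncountably many $\alpha_i$ with the same $l_i$ then contradict (1).
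\end{proof}

We next use $\PFA$ to choose clubs with very small intersections, similar to those forced by Abraham and Shelah \cite{AS}. Call a sequence $\seq{K_\beta\mid\beta<\mu}$ of club subsets of $\omega_1$, where $\mu\leq\omega_2$, \emph{separated} if $K_\alpha\cap K_\beta\cap\rho(\alpha,\beta)$ is finite for all $\alpha<\beta<\mu$.

\begin{lma}\label{lma:separated}
Let $\seq{K_\beta\mid\beta<\mu}$ be separated, and let $F$ be a countably infinite family of pairwise disjoint $n$-element subsets of $\omega_1$. Then there is a countable $Y\subseteq\mu$ such that for every finite $b\subseteq\mu\setminus Y$, some member of $F$ is disjoint from $\bigcup_{\beta\in b}K_\beta$.
\end{lma}

\begin{proof}
Otherwise there are pairwise disjoint finite sets $b_i$ ($i<\omega_1$) such that each $\bigcup_{\beta\in b_i}K_\beta$ meets every member of $F$. Fix a nonprincipal ultrafilter on $F$. For each $i$ there are $\beta_i\in b_i$ and $l_i<n$ such that $K_{\beta_i}$ contains the $l_i$-th element of almost every member of $F$. We may assume that $l_i$ is constant. Take $\nu<\omega_1$ with $\bigcup F\subseteq\nu$. Then all the sets $K_{\beta_i}\cap K_{\beta_j}\cap\nu$ are infinite. So $\rho$ is below $\nu$ on the pairs from $\{\beta_i\mid i<\omega_1\}$, contrary to Lemma \ref{lma:rho}(1).
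\end{proof}

\begin{lma}
There is a separated sequence of length $\omega_2$.
\end{lma}

\begin{proof}
Suppose $\beta<\omega_2$ and $\seq{K_\alpha\mid\alpha<\beta}$ is separated. By Lemma \ref{lma:club}, to find $K_\beta$ it suffices to show that $\{K_\alpha\cap\rho(\alpha,\beta)\mid\alpha<\beta\}$ is avoidable.

Let $F$ be an uncountable disjoint family of finite sets, which we may take to be of the same size. Recursively choose countably infinite $F_m\subseteq F$ and countable $Y_m\subseteq\beta$ for $m<\omega$, starting with $Y_0=\emptyset$. Let the members of $F_m$ lie above $\sup\{\rho(\alpha,\beta)\mid\alpha\in Y_m\}$, and let $Y_{m+1}\supseteq Y_m$ be given by Lemma \ref{lma:separated} for $F_m$.

Given a finite $b\subseteq\beta$, take $m$ with $b\cap Y_{m+1}=b\cap Y_m$. Some member of $F_m$ is disjoint from $K_\alpha$ for all $\alpha\in b\setminus Y_{m+1}$. It is also disjoint from $\rho(\alpha,\beta)$ for all $\alpha\in b\cap Y_m$. So $\bigcup_mF_m$ is as required.
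\end{proof}

Fix such a sequence, and for $\alpha<\beta<\omega_2$ define
$$
e(\alpha,\beta)=e(\beta,\alpha)=\min(K_\beta\setminus\rho(\alpha,\beta)).
$$
Unlike $\rho$, this function is guaranteed to exceed bounds which vary with the arguments.

\begin{lma}\label{lma:e}
Let $b_i$ ($i<\omega_1$) be pairwise disjoint finite subsets of $\omega_2$, and let $\xi_i<\omega_1$ for $i<\omega_1$. Then there are $i<j$ such that $e(\alpha,\beta)>\xi_i$ for all $\alpha\in b_i$ and $\beta\in b_j$.
\end{lma}

\begin{proof}
Take countable elementary submodels $N_0\in N_1\in\cdots$ of $H_\theta$ containing all the objects above, and a countable $N\prec H_\theta$ containing $\seq{N_m\mid m<\omega}$. Let $j=N\cap\omega_1$, so that $b_j\cap N=\emptyset$. Apply Lemma \ref{lma:separated} in $N$ to the singletons $\{N_m\cap\omega_1\}$. We get an $m$ such that $\eta=N_m\cap\omega_1$ belongs to no $K_\beta$ with $\beta\in b_j$. As these sets are closed, there is $\nu<\eta$ with $K_\beta\cap\eta\subseteq\nu$ for all $\beta\in b_j$.

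The ordinal $\zeta$ of Lemma \ref{lma:rho}(2) can be found in $N_m$. So there is $i<\eta$ such that $b_i$ is disjoint from $P_\nu(\beta)$ for all $\beta\in b_j$. Note that $\xi_i<\eta$. Let $\alpha\in b_i$ and $\beta\in b_j$. If $\alpha<\beta$, then $\rho(\alpha,\beta)>\nu$, and so $e(\alpha,\beta)\geq\eta$. If $\beta<\alpha$, then $\beta\notin P_\eta(\alpha)$ because $P_\eta(\alpha)\subseteq N$, and again $e(\alpha,\beta)\geq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kurepa}]
We add branches by finite conditions, bounding their splitting levels by $e$, as in the constructions from $\square_{\omega_1}$ in \cite{V} and \cite{T}. A condition is a triple $(a,u,k)$, where $a\subseteq\omega_2$ and $u\subseteq\omega_1$ are finite and $k:a\times u\to\omega$. Say that $\alpha$ and $\beta$ \emph{agree at} $\xi$ if $k(\alpha,\xi)=k(\beta,\xi)$. We require:
\begin{itemize}
\item[($\dagger$)] If distinct $\alpha,\beta\in a$ agree at $\xi\in u$, then $\xi\leq e(\alpha,\beta)$, and they agree at every member of $u\cap\xi$.
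\end{itemize}
Conditions are ordered by coordinatewise reverse inclusion.

A new $\alpha$ can be added to $a$ by using new values. A new $\xi$ can be added to $u$ by copying the values at $\min(u\setminus\xi)$, or by using distinct values if $u\subseteq\xi$. So a generic filter gives functions $f_\alpha:\omega_1\to\omega$ for $\alpha<\omega_2$. By ($\dagger$) they are distinct, and $f_\alpha\restrict\xi$ is determined by $\xi$ and $f_\alpha(\xi)$. Their proper initial segments therefore form a Kurepa tree, provided that the poset is ccc.

Let $(a_i,u_i,k_i)$ ($i<\omega_1$) be conditions. After extending them and passing to a subsequence, we may assume the following.
\begin{itemize}
\item The $a_i$ form a $\Delta$-system with root $r$. Put $b_i=a_i\setminus r$.
\item The $u_i$ form a $\Delta$-system with root $u$. The sets $w_i=u_i\setminus u$ are nonempty, and lie above $u$ and above all values of $e$ on pairs from $r$. For $i<j$, $w_i$ lies below $w_j$.
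\item Neither $k_i\restrict(r\times u)$ nor the set $\{k_i(\alpha,\cdot)\restrict u\mid\alpha\in a_i\}$ depends on $i$.
\end{itemize}
In particular, distinct members of $r$ never agree at a point of any $w_i$. By Lemma \ref{lma:e}, take $i<j$ with $e(\alpha,\beta)>\max u_i$ for all $\alpha\in b_i$ and $\beta\in b_j$.

We extend $k_i\cup k_j$ to a function $k$ on $(a_i\cup a_j)\times(u_i\cup u_j)$. Let $L<\omega$ exceed all values of $k_i\cup k_j$, and let $\xi^*=\min w_j$. On $b_i\times w_j$ use distinct values $\geq L$. For $\beta\in b_j$ and $\xi\in w_i$ let
$$
k(\beta,\xi)=
\begin{cases}
k_i(\gamma,\xi)&\text{if $\beta$ agrees at $\xi^*$ with some $\gamma\in r$,}\\
L+k_j(\beta,\xi^*)&\text{otherwise.}
\end{cases}
$$
In the first case $\gamma$ is unique. It remains to check ($\dagger$).

\head{Case 1} $\alpha,\beta\in a_i$. They agree at no point of $w_j$, so ($\dagger$) is inherited from $k_i$.

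\head{Case 2} $\alpha,\beta\in a_j$. They agree at a point of $w_i$ if and only if they agree at $\xi^*$. So ($\dagger$) follows from ($\dagger$) for $k_j$.

\head{Case 3} $\alpha\in b_i$ and $\beta\in b_j$. Suppose they agree at $\xi$. Then $\xi\in u_i$, so $\xi<e(\alpha,\beta)$. If $\xi\in u$, note that $k(\beta,\cdot)$ coincides on $u$ with $k_i(\alpha',\cdot)$ for some $\alpha'\in a_i$. If $\xi\in w_i$, then $k(\beta,\xi)<L$, so $k(\beta,\cdot)$ coincides on $u_i$ with $k_i(\gamma,\cdot)$ for some $\gamma\in r$. Either way, ($\dagger$) for $k_i$ shows that $\alpha$ and $\beta$ agree below $\xi$.
\end{proof}

\section{Trees added by ccc forcing (3): special trees}\label{sec:special}

By a theorem of Jensen, there is a special $\omega_2$-Aronszajn tree if and only if $\square^*_{\omega_1}$ holds. The latter asserts that there are nonempty families $\mathcal{C}_\alpha$, for limit $\alpha<\omega_2$, each consisting of at most $\aleph_1$ clubs in $\alpha$ of order type $\leq\omega_1$, such that $C\cap\alpha\in\mathcal{C}_\alpha$ whenever $C\in\mathcal{C}_\beta$ and $\alpha\in\lp(C)\cap\beta$.

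We use two consequences of $\PFA$. One is $\mathfrak{b}>\aleph_1$. The other is Moore's Mapping Reflection Principle \cite{M}, in the following form. Suppose that to each countable $N\prec H_\theta$ a set $\Sigma(N)\subseteq[\omega_2]^\omega$ is assigned, so that
\begin{enumerate}[(i)]
\item each $x\in\Sigma(N)$ has a finite subset $s$ such that every infinite $y$ with $s\subseteq y\subseteq x$ is in $\Sigma(N)$, and
\item $\Sigma(N)\cap X\cap N\neq\emptyset$ for every club $X\subseteq[\omega_2]^\omega$ in $N$.
\end{enumerate}
Then there is a continuous $\in$-chain $\seq{N_\xi\mid\xi<\omega_1}$ of such models with the property that, for each limit $\xi$, $N_\eta\cap\omega_2\in\Sigma(N_\xi)$ for all large $\eta<\xi$.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Suppose a ccc poset forces that the families $\{\dot C^i_\alpha\mid i<\omega_1\}$ witness $\square^*_{\omega_1}$. Write $C(\eta)$ for the $\eta$-th element of $C$.

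Fix $\alpha\in S^2_0$ and a limit $\xi<\omega_1$. For $i<\omega_1$, let $O_i$ be the set of conditions $q$ for which there is a nondecreasing $f:\xi\to\alpha$ in $V$ with
$$
q\force\text{``$\dot C^i_\alpha$ has order type $\xi$, and $\dot C^i_\alpha(\eta)\leq f(\eta)$ for all $\eta<\xi$.''}
$$
Choose a maximal antichain within each open set $O_i$, and a witness $f$ for each member of it. By the ccc, at most $\aleph_1$ functions are chosen.

There is a nondecreasing $f_{\alpha,\xi}:\xi\to\alpha$ which dominates each chosen function on a final segment of $\xi$. To see this, take increasing sequences $\seq{\xi_n\mid n<\omega}$ and $\seq{\gamma_n\mid n<\omega}$ cofinal in $\xi$ and $\alpha$ respectively, with $\xi_0=0$. As $\mathfrak{b}>\aleph_1$, there is an increasing $d:\omega\to\omega$ such that each chosen $f$ satisfies $f(\xi_{n+1})\leq\gamma_{d(n)}$ for almost all $n$. Let $f_{\alpha,\xi}$ take the value $\gamma_{d(n)}$ on $[\xi_n,\xi_{n+1})$.

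For $x\in[\omega_2]^\omega$ put $\eta_x=\sup(x\cap\omega_1)$. For a countable $N\prec H_\theta$, with $\alpha=\sup(N\cap\omega_2)$ and $\xi=N\cap\omega_1$, let
$$
\Sigma(N)=\{x\in[\omega_2]^\omega\mid\eta_x<\xi\ \land\ \sup x>f_{\alpha,\xi}(\eta_x)\}.
$$
Since $f_{\alpha,\xi}$ is nondecreasing, (i) is witnessed by a single member of $x$ above $f_{\alpha,\xi}(\eta_x)$. For (ii), let $X\in N$ be club. There is $\eta<\omega_1$ such that $\{\sup x\mid x\in X\land\eta_x=\eta\}$ is unbounded in $\omega_2$, and we can find such an $\eta$ in $N$. As $f_{\alpha,\xi}(\eta)<\sup(N\cap\omega_2)$, elementarity gives a member of $\Sigma(N)\cap X\cap N$.

Let $\seq{N_\xi\mid\xi<\omega_1}$ be the resulting chain. Put $\alpha_\xi=\sup(N_\xi\cap\omega_2)$ and $\delta=\sup_\xi\alpha_\xi\in S^2_1$. By the ccc there is a club $K\subseteq\omega_1$ in $V$ such that, for all $\eta\in K$,
$$
N_\eta\cap\omega_1=\eta\quad\text{and}\quad\force\dot C^0_\delta(\eta)=\alpha_\eta.
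$$
Take a countable limit point $\xi$ of $K$, and let $\alpha=\alpha_\xi$. There are $q$ and $i$ with $q\force\dot C^0_\delta\cap\alpha=\dot C^i_\alpha$. For these $\alpha$ and $\xi$, the function $\eta\mapsto\alpha_{\min(K\setminus\eta)}$ witnesses $q\in O_i$. So $q$ is compatible with a member of the chosen antichain. The witness $f$ chosen for that member satisfies $\alpha_\eta\leq f(\eta)$ for all $\eta\in K\cap\xi$. Hence $\alpha_\eta\leq f_{\alpha,\xi}(\eta)$ for all large $\eta\in K\cap\xi$. This contradicts the fact that $N_\eta\cap\omega_2\in\Sigma(N_\xi)$ for all large $\eta<\xi$.
\end{proof}

Martin's Maximum implies $\CC$, so it rules out both our systems and ccc posets adding Kurepa trees. We do not know whether it is consistent with the existence of a ccc poset adding an $\omega_2$-Aronszajn tree.

\begin{thebibliography}{99}

\bibitem{AS}
Uri Abraham and Saharon Shelah.
\newblock On the intersection of closed unbounded sets.
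\newblock {\em Journal of Symbolic Logic}, 51:180--189, 1986.

\bibitem{B}
James Baumgartner.
\newblock Applications of the proper forcing axiom.
\newblock In {\em Handbook of Set-Theoretic Topology}, pages 913--959. North-Holland, 1984.

\bibitem{Be}
Robert Beaudoin.
\newblock The proper forcing axiom and stationary set reflection.
\newblock {\em Pacific Journal of Mathematics}, 149:13--24, 1991.

\bibitem{C}
Sean Cox.
\newblock Forcing axioms, approachability, and stationary set reflection.
\newblock {\em Journal of Symbolic Logic}, 86:499--530, 2021.

\bibitem{HLS}
Radek Honzik, Chris Lambie-Hanson, and \v{S}\'arka Stejskalov\'a.
\newblock Indestructibility of some compactness principles over models of PFA.
\newblock {\em Annals of Pure and Applied Logic}, 175, 2024. arXiv:2208.02684.

\bibitem{HS}
Radek Honzik and \v{S}\'arka Stejskalov\'a.
\newblock Indestructibility of the tree property.
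\newblock {\em Journal of Symbolic Logic}, 85, 2020. arXiv:1907.03142.

\bibitem{JS}
Ronald Jensen and Karl Schlechta.
\newblock Results on the generic Kurepa hypothesis.
\newblock {\em Archive for Mathematical Logic}, 30:13--27, 1990.

\bibitem{KY1}
Bernhard K\"onig and Yasuo Yoshinobu.
\newblock Fragments of Martin's Maximum in generic extensions.
\newblock {\em Mathematical Logic Quarterly}, 50:297--302, 2004.

\bibitem{KY2}
Bernhard K\"onig and Yasuo Yoshinobu.
\newblock More on setwise climbability properties.
\newblock arXiv:2503.20236, 2025.

\bibitem{KS}
John Krueger and \v{S}\'arka Stejskalov\'a.
\newblock Forcing over a free Suslin tree.
\newblock arXiv:2402.00226, 2024.

\bibitem{LS}
Chris Lambie-Hanson and \v{S}\'arka Stejskalov\'a.
\newblock Almost Kurepa Suslin trees and destructibility of the Guessing Model Property.
\newblock arXiv:2603.10539, 2026.

\bibitem{M}
Justin Tatch Moore.
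\newblock Set mapping reflection.
\newblock {\em Journal of Mathematical Logic}, 5:87--97, 2005.

\bibitem{T}
Stevo Todorcevic.
\newblock {\em Walks on Ordinals and Their Characteristics}.
\newblock Progress in Mathematics 263. Birkh\"auser, 2007.

\bibitem{U}
Spencer Unger.
\newblock Fragility and indestructibility of the tree property.
\newblock {\em Archive for Mathematical Logic}, 51:635--645, 2012.

\bibitem{V}
Boban Velickovic.
\newblock Forcing axioms and stationary sets.
\newblock {\em Advances in Mathematics}, 94:256--284, 1992.

\bibitem{W}
W. Hugh Woodin.
\newblock {\em The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}.
\newblock Walter de Gruyter, 1999.

\bibitem{Y0}
Yasuo Yoshinobu.
\newblock Operations, climbability and the proper forcing axiom.
\newblock {\em Annals of Pure and Applied Logic}, 164:749--762, 2013.

\bibitem{Y}
Yasuo Yoshinobu.
\newblock The $*$-variation of the Banach-Mazur game and forcing axioms.
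\newblock {\em Annals of Pure and Applied Logic}, 168, 2017. arXiv:1503.06703.

\end{thebibliography}
\end{document}
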